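\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title[Nonlinear G\aa rding Inequalities]{Nonlinear G\aa rding Inequalities: Exact Ranges at Low Order and Undecidability at High Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Functional inequalities, Higher order parabolic equations, Thin-film equation, Systematic integration by parts, Hilbert's tenth problem.}
\subjclass{35A23, 35K25, 26D10, 03D35}

\begin{abstract}
We find, in every dimension, all exponents for which
$$
\int_\Omega u^{2\gamma-\alpha-\beta}\Delta u^\alpha\Delta u^\beta dx\geq c\int_\Omega(\Delta u^\gamma)^2dx
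$$
holds on a bounded convex domain, together with the best constant. We then ask whether every true inequality of this kind can be proved by systematic integration by parts. In one variable the answer is yes at order six and no at order eight. At some fixed higher order no method can succeed: it is undecidable whether a given scale invariant parabolic equation dissipates the Boltzmann entropy.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Let $\Omega$ be a bounded convex domain in $\R^N$ with outward normal $\nu$. Our starting point is the equation
\begin{equation}\label{pde}
\partial_tu+\textup{div}\left[u^n\nabla(u^{\alpha-1}\Delta u^\alpha)\right]=0
\end{equation}
under no-flux boundary conditions. It is the thin-film equation if $\alpha=1$ and the quantum diffusion equation if $n=1$, $\alpha=\frac12$. For a smooth positive solution and $\mu=\beta+1-n$ one computes
$$
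\frac{1}{\mu(\mu-1)}\frac{d}{dt}\io u^\mu dx=-\frac1\beta\io u^{\alpha-1}\Delta u^\alpha\Delta u^\beta dx .
$$
The last integrand has no sign. Liu and Xu \cite{LX} based their existence theory for \eqref{pde} on the nonlinear G\aa rding inequality
\begin{equation}\label{LX}
I(u)\equiv\io u^{2\gamma-\alpha-\beta}\Delta u^\alpha\Delta u^\beta dx\geq c\io(\Delta u^\gamma)^2dx\quad\mbox{for all $u$ with $u^\gamma\in W$}.
\end{equation}
Here
$$
W=\{v\in W^{2,2}(\Omega):\ \operatorname{ess\,inf}v>0,\ \nabla v\cdot\nu=0\mbox{ on }\partial\Omega\},
$$
and $\Delta u^\alpha,\Delta u^\beta$ are computed from $u^\gamma$ by the chain rule.

Sufficient conditions for \eqref{LX} are given in \cite{LX}, following special cases in \cite{GST,JM2,MMS}. They are all proved by adding divergences to the integrand until it becomes non-negative. J\"ungel and Matthes \cite{JM1} turned this procedure into an algorithm that applies at every order. It remains a principal source of estimates in the subject. For recent uses of integration by parts we refer to the multidimensional inequalities of Giacomelli, Gr\"un and Utley \cite{GGU}, and to Hilder and Jansen \cite{HJ}, who use functionals with up to fifteen derivatives to exclude rupture of one-dimensional films for $n\geq\frac{87}{38}$.

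Much less is known when the procedure fails. The usual necessary conditions come from testing with regularized powers of $|x|$ \cite{BJM,JM1,L}, and they leave a gap. The purpose of this paper is to find out which inequalities are true, and whether an algorithm can recognize them. We begin with \eqref{LX}.

\begin{thm}\label{thm1}
Let $\Omega$ be a bounded convex domain in $\R^N$, $N\geq1$. Assume:
\begin{enumerate}
\item[(H1)] $\alpha\beta>0$ and $\gamma\neq0$.
\end{enumerate}
Set $\varphi(r)=N(3r-2\gamma)\big(2(N-2)\gamma-(N-4)r\big)$. Then:
\begin{enumerate}
\item[(C1)] \eqref{LX} holds for some $c>0$ if and only if
\begin{equation}\label{range}
\varphi(\alpha)>0,\qquad\varphi(\beta)>0,\qquad(N+2)|\alpha-\beta|<\sqrt{\varphi(\alpha)}+\sqrt{\varphi(\beta)};
\end{equation}
\item[(C2)] with $a=1-\alpha/\gamma$ and $b=1-\beta/\gamma$, the largest real $c$ in \eqref{LX} is $\alpha\beta c_*/\gamma^2$, where $c_*=\min\{1,(1-3a)(1-3b)\}$ for $N=1$, while for $N\geq2$
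\begin{equation}\label{best}
c_*=\inf_{s\in\R}\left(1-\frac{(a+b)s-ab}{\max\{s^2,\ell(s)^2\}}\right),\qquad\ell(s)=\frac{N-(N+2)s}{2(N-1)}.
\end{equation}
\end{enumerate}
\end{thm}

The case $N=1$ is essentially known \cite{GL,JM1,LX}. So is the fact that one-dimensional examples make a dimension-free constant sharp for all $N$; see \cite{S}. The new point is the exact dependence on $N$. It is governed by two families of extremals, Barenblatt profiles and powers of Newtonian potentials. The first family is familiar as the equality case in the concavity of the R\'enyi entropy power \cite{ST}. In particular, the range $\frac{(N-1)^2}{2N^2+1}<\alpha<\frac32$ used in \cite{LX,MMS} for $\beta=1$, $\gamma=\alpha$ cannot be enlarged (Corollary \ref{corMMS}).

We turn to higher orders, on the circle $\T$. Put $f=\ln u$ and $f_j=\partial_x^jf$. Give $f_j$ the weight $j$, and let $\cP_w$ be the space of real polynomials in $f_1,f_2,\dots$ that are homogeneous of weight $w$. We call $S\in\cP_{2k}$ a \emph{G\aa rding form of order $2k$} if it involves only $f_1,\dots,f_k$ and the coefficient of $f_k^2$ is $1$. For $\sigma\in\R$ the question is whether
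\begin{equation}\label{ineq}
\int_\T u^\sigma S\,dx\geq0\quad\mbox{for all positive }u\in C^\infty(\T).
\end{equation}
By homogeneity the length of $\T$ is immaterial. Define
$$
\partial_\sigma T=\sigma f_1T+\sum_jf_{j+1}\frac{\partial T}{\partial f_j},\qquad\mbox{so that}\quad\partial_x(u^\sigma T)=u^\sigma\partial_\sigma T.
$$
A \emph{certificate} for \eqref{ineq} is a $T\in\cP_{2k-1}$ such that the polynomial $S+\partial_\sigma T$ is non-negative. The algorithm of \cite{JM1} decides whether a certificate exists.

\begin{thm}\label{thm2}
The following statements hold:
\begin{enumerate}
\item[(C3)] for every $\sigma$, a G\aa rding form of order six satisfies \eqref{ineq} if and only if it has a certificate;
\item[(C4)] for $\sigma=0$, the form $f_4^2+7500f_1^8-f_2^4$ of order eight satisfies \eqref{ineq} and has no certificate.
\end{enumerate}
\end{thm}

As an application we find all $p$ for which $\int u^pu_x^2dx$ is dissipated by the thin-film equation (Corollary \ref{corL}). These functionals were introduced by Laugesen \cite{L}.

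In view of (C4), one may look for a richer class of certificates that proves every true inequality. Our last theorem shows that there is none.

\begin{thm}\label{thm3}
Assume:
\begin{enumerate}
\item[(H2)] $\sigma$ is rational.
\end{enumerate}
Then there is an integer $k$ with the following properties:
\begin{enumerate}
\item[(C5)] no algorithm decides whether a given G\aa rding form of order $2k$ with rational coefficients satisfies \eqref{ineq}; the forms that do are not even recursively enumerable;
\item[(C6)] no algorithm decides, given $R=(-1)^{k-1}f_{2k-1}+R_0(f_1,\dots,f_{2k-2})\in\cP_{2k-1}$ with rational coefficients, whether $\int_\T u\ln u\,dx$ is non-increasing along all smooth positive solutions of the parabolic equation
\begin{equation}\label{high}
\partial_tu=\partial_x(uR).
\end{equation}
\end{enumerate}
\end{thm}

Thus every sound method whose proofs can be checked by a machine misses a true entropy inequality, already for one scalar equation in one space variable. Certificates with non-polynomial fluxes, such as those in \cite{HJ}, are no exception.

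The proof is a reduction from Hilbert's tenth problem \cite{M}. Such reductions are known for the solvability of differential equations \cite{DL}. Our closest model is the theorem of Hatami and Norine \cite{HN} on inequalities between graph densities. The difficulty here is that \eqref{ineq} has a single unknown and no length scale, and that its principal part is prescribed. We store many slowly varying unknowns in the amplitudes of one oscillating function, much as in convex integration, and we use $\ln u$ as the independent variable.

Let us also say what is not proved. The order in Theorem \ref{thm3} is very large, and the equations are built for the purpose. We do not know whether (C3) holds in several variables. We obtain no new existence or regularity statement for \eqref{pde}.

Section \ref{sec2} determines the possible values of the integrals in \eqref{LX} and introduces the change of variable used on $\T$. Section \ref{sec3} converts a Diophantine equation into an integral inequality. The three theorems are proved in the last three sections.

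\section{Functional Inequalities}\label{sec2}

For a non-constant $v\in W$ we set
$$
q=\frac{|\nabla v|^2}{v},\qquad A=\io(\Delta v)^2dx,\qquad B=\io q\Delta v\,dx,\qquad C=\io q^2dx,
$$
and we call $(s,t)=(B/C,A/C)$ the \emph{moments} of $v$. We shall use the classical estimate for convex domains \cite{G},
\begin{equation}\label{gris}
\io|\nabla^2v|^2dx\leq\io(\Delta v)^2dx,\qquad v\in W.
\end{equation}
The first lemma rests on the same two integrations by parts as \cite{LX,MMS}.

\begin{lem}\label{l21}
We have $C<\infty$. If $N=1$, then $s=\frac13$ and $t\geq\frac19$. If $N\geq2$, then
$$t\geq\max\{s^2,\ell(s)^2\}.$$
\end{lem}

\begin{proof}
Let $y=e\cdot\nabla^2v\,e$, where $e=\nabla v/|\nabla v|$, and $e$ is a fixed unit vector where $\nabla v=0$. The function $q_M=\min\{|\nabla v|^2,M\}/v$ lies in $W^{1,2}\cap L^\infty$. Testing $\Delta v$ with it gives
$$
\io q_Mq\,dx=\io q_M\Delta v\,dx+2\int_{\{|\nabla v|^2<M\}}q_My\,dx.
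$$
Since $q_M\leq q$, we get $\|q_M\|_2\leq\|\Delta v\|_2+2\|y\|_2$. Letting $M\to\infty$ shows that $C<\infty$ and
\begin{equation}\label{ibp}
C=B+2\io qy\,dx.
\end{equation}
The Cauchy--Schwarz inequality gives $t\geq s^2$. If $N=1$, then $y=\Delta v$ and hence $C=3B$.

Let $N\geq2$. Separating the trace of the Hessian, we have
\begin{equation}\label{trace}
|\nabla^2v|^2\geq\frac1N(\Delta v)^2+\frac{(Ny-\Delta v)^2}{N(N-1)},
\end{equation}
with equality if $\nabla^2v$ is a linear combination of $e\otimes e$ and the identity. By \eqref{gris} and \eqref{ibp},
\begin{equation}\label{two}
\io(Ny-\Delta v)^2dx\leq(N-1)^2A,\qquad\io q(Ny-\Delta v)dx=(N-1)\ell(s)C.
\end{equation}
Another use of the Cauchy--Schwarz inequality yields $t\geq\ell(s)^2$.
\end{proof}

To show that nothing has been lost, we use the following functions of $r=|x|$ on $\R^N$:
\begin{enumerate}
\item[(a)] $(1-r^2)_+^\kappa$, where $\kappa>\frac32$;
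\item[(b)] $(1+r^2)^\kappa$, where $\kappa<1-\frac N4$ and $\kappa\neq0$;
\item[(c)] $(\ln r)_+^{1/(1-s)}$, where $N=2$ and $\frac13<s<1$;
\item[(d)] $(1-r^{2-N})_+^{1/(1-s)}$, where $N\geq3$ and $\frac13<s<1$;
\item[(e)] $(1+r^{2-N})^{1/(1-s)}$, where $N\geq3$, $s\ne1$ and $\frac{2(N-2)}{s-1}>4-N$.
\end{enumerate}
Quotients with denominator $v$ are taken to be zero where $v=0$.

\begin{lem}\label{l22}
For each $v$ in this list there are smooth positive functions $v_j$, each constant outside a ball, such that
$$
\nabla^2v_j\to\nabla^2v\quad\mbox{and}\quad\frac{\nabla v_j\otimes\nabla v_j}{v_j}\to\frac{\nabla v\otimes\nabla v}{v}\quad\mbox{in }L^2(\R^N).
$$
\end{lem}

\begin{proof}
In (a), (c) and (d), $v$ vanishes at $r=1$ to an order greater than $\frac32$. In (e), $v$ behaves like $r^\theta$ at the origin, where $\theta=\frac{N-2}{s-1}$ and $2\theta-4+N>0$. Hence $v\in W^{2,2}_{\rm loc}$ and $q\in L^2_{\rm loc}$ in all cases.

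Let $\chi_R$ be a standard cut-off between $r=R$ and $r=2R$. In (b) and (c) we have $|\nabla^jv|\leq cvr^{-j}$ for large $r$ and $j=1,2$, and we replace $v$ by $\chi_R^2v$. On the annulus the integral of $|\nabla^2v|^2+q^2$, before or after the replacement, is at most $cR^{N-4}\sup_{R<r<2R}v^2$. This is bounded by a negative power of $R$. In (d) and (e) we replace $v$ by $1+\chi_R(v-1)$, and the corresponding bound is $cR^{-N}$. Summing over dyadic annuli, we obtain both convergences as $R\to\infty$.

Next we add a constant $\ve>0$ and use dominated convergence as $\ve\to0$. Finally we mollify with a kernel $\eta_\delta$. By the Cauchy--Schwarz inequality, $|\nabla v*\eta_\delta|^2/(v*\eta_\delta)\leq q*\eta_\delta$, and the right-hand side converges in $L^2$. Thus the quotients converge in $L^2$ as well.
\end{proof}

\begin{lem}\label{l23}
If $N\geq2$, every point of the curve $t=\max\{s^2,\ell(s)^2\}$ is a limit of moments of functions in $W$. If $N=1$, the same is true of the point $(\frac13,\frac19)$.
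\end{lem}

\begin{proof}
Moments are invariant under translations and dilations of $x$. The functions $v_j$ of Lemma \ref{l22} can therefore be made constant outside a compact subset of $\Omega$. So it is enough to compute the moments of (a)--(e) on $\R^N$. By the same lemma these functions satisfy \eqref{ibp}, and \eqref{gris} with equality.

Let $N\geq2$ and put
\begin{equation}\label{g}
g(s)=\ell(s)^2-s^2=\frac{N(1-3s)(N+(N-4)s)}{4(N-1)^2}.
\end{equation}
We may disregard finitely many values of $s$.

Suppose that $g(s)<0$ and $s\neq1$. There are three possibilities:
$$
\tfrac13<s<1;\qquad s>1\mbox{ and }N+(N-4)s>0;\qquad s<\tfrac13\mbox{ and }N+(N-4)s<0.
$$
In the first case we use (c) or (d). The other two imply the conditions in (e), and we use that function. In each case $v^{1-s}$ is harmonic where $v>0$ and $r>0$. Hence $\Delta v=sq$ almost everywhere, and the moments are $(s,s^2)$.

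Suppose that $g(s)>0$ and $\lambda=\ell(s)\neq1$. With $\kappa=1/(1-\lambda)$ we find
$$
(1-3s)(N+(N-4)s)=\frac{4(N-1)^2}{(N+2)^2\kappa^2}(2\kappa-3)(4\kappa+N-4).
$$
Thus $\kappa$ is admissible in (a) or in (b). For that function, $\nabla^2v-\lambda q\,e\otimes e$ is a multiple of the identity. Consequently $Ny-\Delta v=(N-1)\lambda q$, and equality holds in \eqref{trace} and \eqref{two}. It follows that its moments are $(s,\lambda^2)$.

If $N=1$, we use (a) and let $\kappa\downarrow\frac32$. Then $v''-(1-1/\kappa)q$ stays bounded in $L^2$ while $C\to\infty$, so that $t\to\frac19$.
\end{proof}

We close this section with two remarks on functions of one variable. First, on an interval where $f_1\neq0$ we may take $\tau=f$ as the independent variable. We write
$$D=\frac{d}{d\tau}=\frac1{f_1}\partial_x.$$
Second, let $\rho$ be smooth on $[\tau_0,\tau_1]$, positive in the interior, with simple zeros at both ends. The solution of $f''=\frac12\rho'(f)$ with $f(0)=\tau_0$, $f'(0)=0$ is smooth, even and periodic, and it satisfies $f_1^2=\rho(f)$. In each period it crosses $[\tau_0,\tau_1]$ twice. For $S\in\cP_{2k}$ the two crossings contribute equally to $\int e^{\sigma f}S\,dx$. We call $f$ the \emph{orbit} of $\rho$.

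\section{The Diophantine Problem}\label{sec3}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich in the following form \cite{M}. There is a polynomial $G_h(z)$ in $(h,z_1,\dots,z_r)$ with integer coefficients such that the set
$$
\mathcal N=\{h\in\mathbb N:\ G_h\mbox{ has no zero in }\Z^r\}
$$
is not recursively enumerable. We fix this polynomial once and for all.

We first build an inequality for a system. Let $m=3r+3$ and write
$$v=(z,w,y,a,\zeta)\in\R^r\times\mathbb C^r\times\R^3=\R^m.$$
With $v'\in\R^m$ standing for the derivative of $v$, we define
\begin{align*}
\Gamma&=y^2(1-y)^2+\sum_j|w_j-1|^2+G_h(z)^2,\\
Q&=|z'|^2+\zeta'^2+\sum_j\left|(1+y^2)w_j'-8iz_jw_jy'\right|^2+\Gamma a'^2,\\
L_h(v,v')&=Q+\zeta^4M^2-\zeta^3ya',\qquad M=(2+h+|v|^2)^{d_0}.
\end{align*}
The idea is as follows. Along a curve with $Q=0$, the variable $a$ can move only when $y\in\{0,1\}$, all $w_j=1$ and $G_h(z)=0$. The passage from $y=0$ to $y=1$ multiplies $w_j$ by $e^{2\pi iz_j}$. So a closed curve with $Q=0$ can have $\oint y\,da\neq0$ only if $z$ is an integer zero of $G_h$. The next lemma makes this quantitative.

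\begin{lem}\label{l31}
The integer $d_0$ can be chosen, independently of $h$, with the following property. For each $h\in\mathcal N$ there is a $\Psi\in C^\infty(\R^m)$ such that $|\Psi|+|\nabla\Psi|\leq M$ and
\begin{equation}\label{calib}
L_h(v,v')\geq\Psi(v)^2-\nabla\Psi(v)\cdot v'\quad\mbox{for all }v,v'.
\end{equation}
\end{lem}

\begin{proof}
We write $X\lesssim Y$ if $X\leq(2+h+|v|^2)^cY$ with an exponent $c$ independent of $h,v,v'$. For a function $F$ of $v$ we write $F'=\nabla F\cdot v'$. Put
$$
\omega_j=w_je^{-8iz_j\arctan y},\qquad E_0=\sum_j|\omega_j-1|^2,\qquad E_1=\sum_j|\omega_j-e^{-2\pi iz_j}|^2+G_h(z)^2.
$$
Let $z^*$ be a point of $\Z^r$ nearest to $z$. Then
$$
E_0+E_1\geq\frac12\sum_j|1-e^{-2\pi iz_j}|^2+G_h(z)^2\geq8|z-z^*|^2+G_h(z)^2.
$$
Since $h\in\mathcal N$, we have $1\leq|G_h(z^*)|\lesssim|G_h(z)|+|z-z^*|$. Hence $1\lesssim E_0+E_1$. The function
$$\Phi=\frac{E_0}{E_0+E_1}$$
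is therefore smooth, with $0\leq\Phi\leq1$ and $|\nabla\Phi|\lesssim1$. It depends only on $z$ and $\omega$, and
$$
|\omega_j'|=\left|w_j'-\frac{8iz_jw_jy'}{1+y^2}-8iw_jz_j'\arctan y\right|\lesssim\sqrt Q.
$$
Thus $|\Phi'|\lesssim\sqrt Q$.

We claim that $|\Phi-y|\lesssim\sqrt\Gamma$. If $y\leq\frac12$, then $|y|\leq2\sqrt\Gamma$ and $|\omega_j-1|\leq|w_j-1|+8|z_j||y|$. This gives $\Phi\leq\sqrt\Phi\lesssim\sqrt{E_0}\lesssim\sqrt\Gamma$. If $y\geq\frac12$, then $|1-y|\leq2\sqrt\Gamma$. Since $8\arctan1=2\pi$, we also have
$$|\omega_j-e^{-2\pi iz_j}|\leq|w_j-1|+8|z_j||1-y|.$$
Hence $1-\Phi\lesssim\sqrt{E_1}\lesssim\sqrt\Gamma$, and the claim follows.

Now take $\Psi=\zeta^3a\Phi$. Then $|\Psi|+|\nabla\Psi|\lesssim1$, $\Psi^2\lesssim\zeta^4$, and
$$
|\zeta^3ya'-\Psi'|=|\zeta^3(y-\Phi)a'-\zeta^3a\Phi'-3\zeta^2\zeta'a\Phi|\lesssim\zeta^2\sqrt Q.
$$
For large $d_0$ we thus have $|\Psi|+|\nabla\Psi|\leq M$, $\Psi^2\leq\frac12\zeta^4M^2$, and
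$$|\zeta^3ya'-\Psi'|\leq\zeta^2M\sqrt Q\leq Q+\tfrac14\zeta^4M^2.$$
These imply \eqref{calib}.
\end{proof}

Next we recover all $m$ unknowns from one real function $U(\tau)$. Let
\begin{equation}\label{Lambda}
\Lambda(X)=\prod_{|l|\leq m+2}(X-il)^4\in\Z[X],\qquad d=\deg\Lambda.
\end{equation}
For $1\leq j\leq m+2$, the Chinese remainder theorem provides $\lambda_j\in\mathbb Q(i)[X]$ of degree less than $d$ with
$$\lambda_j\equiv\delta_{jl}\pmod{(X-il)^4},\qquad|l|\leq m+2.$$
Define
$$
e=|\lambda_{m+2}(D)U|^2,\qquad V_j=|\lambda_j(D)U|^2-|\lambda_{m+1}(D)U|^2\quad(1\leq j\leq m),
$$
and
\begin{equation}\label{P}
P_h=e^K\left[L_h\big(V/e,D(V/e)\big)+K^2(De/e)^2\right].
\end{equation}
We fix the integer $K>2d_0+2$, independently of $h$, so large that $P_h$ is a polynomial in $e,V,De,DV$ divisible by $e$. Then $P_h$ is a homogeneous polynomial of degree $2K$ in $U,DU,\dots,D^dU$. Its coefficients belong to $\mathbb Q[h]$.

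\begin{lem}\label{l32}
Let $h\in\mathcal N$. Suppose that $U$ is smooth on a bounded open interval $J$ and that $U,\dots,D^dU$ tend to zero at both ends. Then $\int_JP_h\,d\tau\geq0$.
\end{lem}

\begin{proof}
Put $\widetilde\Psi(e,V)=e^K\Psi(V/e)$ for $e>0$. By the growth bound in Lemma \ref{l31} and $K>2d_0+2$, it extends to a $C^1$ function on $\{e\geq0\}$ that vanishes at $e=0$ together with its gradient. Where $e>0$, \eqref{calib} gives
$$
P_h+D\widetilde\Psi\geq e^K\left[\Psi^2+K\Psi\frac{De}{e}+K^2\Big(\frac{De}{e}\Big)^2\right]\geq0.
$$
Where $e=0$, both terms on the left vanish. We integrate over $J$ and note that $\widetilde\Psi\to0$ at the ends.
\end{proof}

\begin{lem}\label{l33}
Let $h\in\mathbb N\setminus\mathcal N$. For small $\ve$ with $1/\ve\in\mathbb N$ there are smooth functions $U_\ve$ of period $2\pi/\ve$ on which $P_h$ has the mean value $-\ve^{8K+7}+O(\ve^{8K+8})$. Moreover, for each $j\geq0$ and uniformly in $\tau$,
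\begin{equation}\label{small}
D^j(U_\ve-1)=O(\ve^4),\qquad D^j\Lambda(D)^KU_\ve=O(\ve^{4K+4}).
\end{equation}
\end{lem}

\begin{proof}
Let $z$ be an integer zero of $G_h$. Choose smooth $2\pi$-periodic functions $y,a$ such that $y(1-y)\dot a=0$ and $y\dot a$ has mean value $1$. For this, let $a$ increase while $y=1$ and decrease while $y=0$. Set $w_j=e^{8iz_j\arctan y}$ and $\zeta=\ve^2$. This defines a closed curve $v$ along which each of the squares making up $Q$ vanishes.

Fix $A_0$ with $A_0^2\geq1+\sup|v|$ for all $\ve\leq1$. Put $A_j=(A_0^2+v_j)^{1/2}$ for $1\leq j\leq m$, $A_{m+1}=A_0$, $A_{m+2}=1$, and
$$
U_\ve(\tau)=1+2\ve^4\sum_{j=1}^{m+2}A_j(\ve\tau)\cos j\tau .
$$
For any polynomial $\lambda$ and smooth $F$,
$$
\lambda(D)\left[F(\ve\tau)e^{il\tau}\right]=e^{il\tau}\sum_{p\geq0}\frac{\ve^p}{p!}\lambda^{(p)}(il)F^{(p)}(\ve\tau).
$$
This gives \eqref{small}. It also gives $\lambda_j(D)U_\ve=\ve^4\big(A_j(\ve\tau)e^{ij\tau}+O(\ve^4)\big)$ in $C^1$. Consequently
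$$
e=\ve^8(1+O(\ve^4)),\qquad V/e=v(\ve\tau)+O(\ve^4)\quad\mbox{in }C^1.
$$
In \eqref{P}, the terms $Q$, $\zeta^4M^2$ and $(De/e)^2$ are therefore $O(\ve^8)$. We conclude that
$$
P_h=\ve^{8K}\left[-\ve^7(y\dot a)(\ve\tau)+O(\ve^8)\right].\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Let $v=u^\gamma$ be non-constant, with moments $(s,t)$. The chain rule gives
$$u^{\gamma-\alpha}\Delta u^\alpha=\frac\alpha\gamma(\Delta v-aq),\qquad u^{\gamma-\beta}\Delta u^\beta=\frac\beta\gamma(\Delta v-bq).$$
Hence
\begin{equation}\label{ratio}
\frac{\gamma^2}{\alpha\beta}\frac{I(u)}{A}=1-\frac{(a+b)s-ab}{t}.
\end{equation}

Let $N\geq2$. The function minimized in \eqref{best} is continuous and tends to $1$ as $|s|\to\infty$, so $c_*\leq1$. If $(a+b)s-ab\leq0$, the right-hand side of \eqref{ratio} is at least $1$. Otherwise it increases with $t$, and it is at least $c_*$ by Lemma \ref{l21}. By Lemma \ref{l23} no larger lower bound is possible. This proves (C2).

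We also see that $c_*>0$ if and only if
$$\max\{g(s),0\}+(s-a)(s-b)>0\quad\mbox{for all }s,$$
with $g$ as in \eqref{g}. This is automatic outside the closed interval with endpoints $a$ and $b$. On that interval it is equivalent to
\begin{equation}\label{between}
g(s)+(s-a)(s-b)>0.
\end{equation}
The left-hand side is a quadratic polynomial with leading coefficient $\ell'^2$. At $s=(1-\theta)a+\theta b$ it equals
$$
(1-\theta)g(a)+\theta g(b)-\ell'^2\theta(1-\theta)(a-b)^2.
$$
This is positive for all $\theta\in[0,1]$ precisely when $g(a)>0$, $g(b)>0$ and
$$
\ell'^2(a-b)^2<\min_{0<\theta<1}\left(\frac{g(a)}\theta+\frac{g(b)}{1-\theta}\right)=\left(\sqrt{g(a)}+\sqrt{g(b)}\right)^2.
$$
Now $4(N-1)^2\gamma^2g(a)=\varphi(\alpha)$, and likewise for $b$ and $\beta$. Since $2(N-1)|\ell'|=N+2$, we arrive at \eqref{range}.

Let $N=1$. The right-hand side of \eqref{ratio} is monotone in $t\geq\frac19$. At $t=\frac19$ it equals $(1-3a)(1-3b)$, and this value is approached by Lemma \ref{l23}. Its limit $1$ at infinity is approached by $v=1+\ve\psi$ with $\psi\in C_c^\infty(\Omega)$. This gives (C2). Finally, $\varphi(r)=(3r-2\gamma)^2$, so \eqref{range} says that $3\alpha-2\gamma$ and $3\beta-2\gamma$ are non-zero and have the same sign. That is the condition $c_*>0$. \qed

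\begin{cor}\label{corMMS}
Let $N\geq2$, $\beta=1$ and $\gamma=\alpha>0$. Then \eqref{LX} holds with some $c>0$ if and only if $\frac{(N-1)^2}{2N^2+1}<\alpha<\frac32$.
\end{cor}

\begin{proof}
Here $a=0$ and $b=1-1/\alpha<1$. Condition \eqref{between} reads $\ell(s)^2>bs$ for $s$ between $0$ and $b$. If $b\geq0$, it requires $g(b)>0$, that is, $b<\frac13$. This suffices, because $\ell(s)>\frac13$ for $s<\frac13$.

For $s<0$, the quotient $\ell(s)^2/|s|$ attains its minimum $\frac{N(N+2)}{(N-1)^2}>1$ at $s=-\frac N{N+2}>-1$. So for $b<0$ the condition is $|b|<\frac{N(N+2)}{(N-1)^2}$, which is the stated lower bound for $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

We write $S\equiv S'$ if $S-S'=\partial_\sigma T$ for a polynomial $T$. Put
$$
X=2f_2+\tfrac25\sigma f_1^2,\qquad Y=2f_3+\tfrac85\sigma f_1f_2+\tfrac4{25}\sigma^2f_1^3.
$$
These polynomials come from the function $Z=e^{2\sigma f/5}f_1^2$. Where $f_1\neq0$ we have
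\begin{equation}\label{Z}
X=f_1^2\frac{DZ}{Z},\qquad Y=f_1^3\frac{D^2Z}{Z},\qquad e^{\sigma f}f_1^6\,|dx|=Z^{5/2}|d\tau|.
\end{equation}
A direct calculation shows that
\begin{equation}\label{three}
\partial_\sigma(f_1^5)=\tfrac52f_1^4X,\quad\partial_\sigma(f_1^3X)=f_1^3Y+\tfrac32f_1^2X^2,\quad\partial_\sigma(f_1X^2)=2f_1XY+\tfrac12X^3.
\end{equation}

Let $S$ be a G\aa rding form of order six. Then $4S-Y^2$ is a linear combination of $f_1XY$, $f_1^3Y$, $X^3$, $f_1^2X^2$, $f_1^4X$ and $f_1^6$. We use \eqref{three} to remove $f_1^4X$, $f_1^3Y$ and $X^3$. This yields real numbers $\lambda,\mu,\kappa$ with
\begin{align}
4S&\equiv(Y+\lambda f_1X)^2-3\mu f_1^2X^2+\kappa f_1^6\label{nf1}\\
&\equiv(Y+\lambda f_1X+\mu f_1^3)^2+(\kappa-\mu^2)f_1^6.\label{nf2}
\end{align}
Statement (C3) is contained in the next lemma.

\begin{lem}\label{l51}
If $\kappa\geq(\mu_+)^2$, then $S$ has a certificate. Otherwise \eqref{ineq} is false.
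\end{lem}

\begin{proof}
The first assertion follows from \eqref{nf1} if $\mu\leq0$ and from \eqref{nf2} if $\mu>0$.

For the second, let $Z$ be smooth on a compact interval, positive in its interior, with simple zeros at the ends. Let $f$ be the orbit of $e^{-2\sigma\tau/5}Z(\tau)$. By \eqref{Z}, the integral of $2e^{\sigma f}S$ over one period equals
\begin{align*}
\mathcal J(Z)&=\int\sqrt Z\left[(D^2Z+\lambda DZ)^2-3\mu(DZ)^2+\kappa Z^2\right]d\tau\\
&=\int\sqrt Z\left[(D^2Z+\lambda DZ+\mu Z)^2+(\kappa-\mu^2)Z^2\right]d\tau.
\end{align*}
Fix a smooth $\chi$ on $[0,\infty)$ that is positive for $\tau>0$, equals $\tau$ near $0$, and equals $1$ for $\tau\geq1$.

If $\mu\leq0$ and $\kappa<0$, we take $Z=\chi(\tau)\chi(H-\tau)$ on $[0,H]$. Then $\mathcal J=\kappa H+O(1)$, which is negative for large $H$.

Suppose that $\mu>0$ and $\kappa<\mu^2$. Replacing $Z(\tau)$ by $Z(-\tau)$ changes the sign of $\lambda$ in $\mathcal J$, so we may assume $\lambda\geq0$. Solve
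$$D^2Z+\lambda DZ+\mu Z=0,\qquad Z(0)=0,\quad DZ(0)=1.$$
If $\lambda^2<4\mu$, we stop at the next zero of $Z$ and get $\mathcal J=(\kappa-\mu^2)\int Z^{5/2}d\tau<0$. Otherwise both characteristic roots are negative. Then $Z$ is positive on $(0,\infty)$ and decays exponentially with its derivatives. As $H\to\infty$,
$$\mathcal J\big(Z\chi(H-\cdot)\big)\to(\kappa-\mu^2)\int_0^\infty Z^{5/2}d\tau<0.\qedhere$$
\end{proof}

\begin{cor}\label{corL}
Let $p\neq0$ and $z=\frac25(3-n-p)$. The functional $\int_\T u^pu_x^2dx$ is non-increasing along all smooth positive solutions of $\partial_tu+(u^nu_{xxx})_x=0$ if and only if $z,z+p\in[0,1]$ and
$$
\sqrt{z(1-z)}+\sqrt{(z+p)(1-z-p)}\geq\sqrt{\tfrac23}\,|p|.
$$
In particular, there is no such $p$ unless $\frac12<n<3$.
\end{cor}

\begin{proof}
Every smooth positive function is the initial value of a local smooth solution. So the question is whether the integral of $u^nu_{xxx}(2u^pu_{xx}+pu^{p-1}u_x^2)_x$ is always non-negative. Take $\sigma=n+p+2$, so that $u_x^2=u^zZ$. The integrand equals
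$$
\tfrac12u^nu_x^2\,\partial_u^2(u^zZ)\,\partial_u^2(u^{z+p}Z)=\tfrac12u^\sigma\prod_{j=1}^2\big(Y+(2z_j-1)f_1X+b_jf_1^3\big),
$$
where $z_1=z$, $z_2=z+p$ and $b_j=z_j(z_j-1)$. By \eqref{three}, the product has the form \eqref{nf1} with
$$\kappa=b_1b_2,\qquad\mu=\tfrac13p^2+\tfrac12(b_1+b_2).$$
By Lemma \ref{l51} the condition is that $b_1b_2\geq0$ and $\mu\leq\sqrt{b_1b_2}$. This fails if $b_1,b_2\geq0$. If $b_1,b_2\leq0$, it is the stated inequality. For the last assertion, note that $3-n=\frac32z_1+z_2$ and $z_1\neq z_2$.
\end{proof}

The sufficiency in this corollary is what the computations of \cite{JM1,L} provide. The necessity is the new part.

It remains to prove (C4). Integration by parts on $\T$ gives
$$
\int f_2^4dx=-3\int f_1f_2^2f_3\,dx,\qquad\int|f_3|^{8/3}dx=-\frac53\int f_2|f_3|^{2/3}f_4\,dx.
$$
By H\"older's inequality,
$$\|f_2\|_4^4\leq9\|f_1\|_8^2\|f_3\|_{8/3}^2,\qquad\|f_3\|_{8/3}^2\leq\tfrac53\|f_2\|_4\|f_4\|_2.$$
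We obtain the Gagliardo--Nirenberg inequality $\|f_2\|_4^3\leq15\|f_1\|_8^2\|f_4\|_2$. Since $x^{2/3}y^{1/3}\leq x+\frac4{27}y$ for $x,y\geq0$, and $\frac4{27}15^4=7500$, the form $S=f_4^2+7500f_1^8-f_2^4$ satisfies \eqref{ineq} with $\sigma=0$.

Suppose that $T\in\cP_7$ is a certificate. If the highest variable in $T$ were $f_j$ with $j\geq4$, then $S+\partial_0T$ would have degree exactly one in $f_{j+1}$ and would change sign. So $T$ depends only on $f_1,f_2,f_3$. Since $S$ is even in $f$, the even part of $T$ is also a certificate. We may thus assume
$$T=af_1f_2^3+bf_1^2f_2f_3+cf_1^5f_2.$$
Set $f_4=0$. The terms of lowest degree in $S+\partial_0T$ must then be non-negative:
$$
(a-1)f_2^4+(3a+2b)f_2^2(f_1f_3)+b(f_1f_3)^2\geq0.
$$
This forces $a\geq1$, $b\geq0$ and $(3a+2b)^2\leq4(a-1)b$, which is impossible. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec6}

Let $d$, $K$ and $P_h$ be as in Section \ref{sec3}, and take $k=2K^2d+1$. Where $f_1\neq0$ we define
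\begin{equation}\label{U}
U=\left(e^{\sigma f}|f_1|^{2k-1}\right)^{\frac1{2K}},\qquad\Pi_j=\frac{D^jU}{U},\qquad\xi_j=\frac{f_j}{f_1^j}.
\end{equation}
These quantities are related by
$$
2K\Pi_1=\sigma+(2k-1)\xi_2,\qquad\Pi_{j+1}=D\Pi_j+\Pi_1\Pi_j,\qquad\xi_{j+1}=D\xi_j+j\xi_2\xi_j.
$$
Two facts follow by induction. First, $f_1^{2j}\Pi_j$ is an element of $\cP_{2j}$ that involves only $f_1,\dots,f_{j+1}$. Second, $\xi_k$ is a polynomial in $\Pi_1,\dots,\Pi_{k-1}$. All coefficients are rational by (H2).

The next lemma lets us add the principal term $f_k^2$ at a negligible cost.

\begin{lem}\label{l61}
There is a polynomial $\Theta$ in $\Pi_1,\dots,\Pi_{Kd}$, of degree at most $K$ and with rational coefficients independent of $h$, such that $\xi_k-\Theta=O(\ve^{4K+4})$ when $U$ is the function $U_\ve$ of Lemma \ref{l33}.
\end{lem}

\begin{proof}
For $j\geq1$ let $R_j$ be the remainder of $X^j$ on division by $\Lambda^K$. It has degree less than $Kd$, and $R_j(0)=0$. By \eqref{small},
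$$\Pi_j=\frac{R_j(D)U_\ve}{U_\ve}+O(\ve^{4K+4}).$$
The first term on the right is a linear combination of $\Pi_1,\dots,\Pi_{Kd}$. We substitute these combinations into the polynomial that represents $\xi_k$, and we discard all monomials of degree greater than $K$. Since each $\Pi_j$ is $O(\ve^4)$, the total error is $O(\ve^{4K+4})$.
\end{proof}

Now define
\begin{equation}\label{Sh}
S_h=\left(f_k-f_1^k\Theta\right)^2+f_1^{2k}P_h(1,\Pi_1,\dots,\Pi_d).
\end{equation}
The powers of $f_1$ in the denominators are at most $2K^2d<k$ in $\Theta$, and at most $4Kd<2k-1$ in $P_h$. Both involve only $f_1,\dots,f_{Kd+1}$, and $Kd+1<k$. Hence $S_h$ is a G\aa rding form of order $2k$ with coefficients in $\mathbb Q[h]$, and its second term is divisible by $f_1$. Because $P_h$ is homogeneous of degree $2K$, we have, where $f_1\neq0$,
\begin{equation}\label{change}
e^{\sigma f}S_h\,|dx|=\left[U^{2K}(\xi_k-\Theta)^2+P_h(U,\dots,D^dU)\right]|d\tau|.
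\end{equation}

\begin{lem}\label{l62}
The form $S_h$ satisfies \eqref{ineq} if and only if $h\in\mathcal N$.
\end{lem}

\begin{proof}
Let $h\in\mathcal N$ and $f\in C^\infty(\T)$. Where $f_1=0$ we have $S_h\geq0$. Consider a component of $\{f_1\neq0\}$. For $j\leq d$,
$$|D^jU|=U|\Pi_j|\leq c|f_1|^{\frac{2k-1}{2K}-2j},$$
and the exponent is positive. So these derivatives tend to zero at both ends of the component. By \eqref{change} and Lemma \ref{l32}, its contribution to the integral is non-negative. Summing over all components gives \eqref{ineq}.

Let $h\notin\mathcal N$. By Lemmas \ref{l33} and \ref{l61}, the bracket in \eqref{change}, evaluated on $U_\ve$, has the mean value $-\ve^{8K+7}+O(\ve^{8K+8})$. Fix $\ve$ so small that $U_\ve>0$ and the integral of the bracket over the period $H=2\pi/\ve$ is a negative number $-\delta$. For an integer $J\geq3$, let $f$ be the orbit of
$$
\rho_J(\tau)=\left(e^{-\sigma\tau}U_\ve(\tau)^{2K}\right)^{\frac2{2k-1}}\chi(\tau)\chi(JH-\tau),\qquad0\leq\tau\leq JH,
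$$
with $\chi$ as in the proof of Lemma \ref{l51}. For $H\leq f\leq(J-1)H$, the function $U$ in \eqref{U} is $U_\ve$. This range therefore contributes $-2(J-2)\delta$ to the integral of $e^{\sigma f}S_h$ over one period of $f$.

The contribution of the range $f\leq H$ is finite and independent of $J$. The same is true of the range $f\geq(J-1)H$. Indeed, the transformation
$$f(x)\mapsto f\big(e^{-\sigma H/(2k-1)}x\big)+H$$
preserves $\int e^{\sigma f}S_h\,dx$, and it carries this part of the orbit of $\rho_J$ to the corresponding part for $\rho_{J+1}$. So the whole integral is negative for large $J$. After a dilation of $x$, the function $u=e^f$ violates \eqref{ineq}.
\end{proof}

The map $h\mapsto S_h$ is a fixed polynomial map with rational coefficients, and so it is computable. Since $\mathcal N$ is not recursively enumerable, (C5) follows.

For (C6) we take $\sigma=1$, noting that $k$ does not depend on $\sigma$. Write each monomial of $S_h$ as $f_jF$. Repeated integration by parts gives
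$$f_jF\equiv f_1(-\partial_\sigma)^{j-1}F.$$
In this way we compute $R\in\cP_{2k-1}$ with $S_h\equiv f_1R$. The variable $f_{2k-1}$ can arise only from a monomial of degree two, and the only such monomial in $S_h$ is $f_k^2$. Hence $R$ has the form required in (C6).

Equation \eqref{high} now says that $\partial_tu+(-1)^k\partial_x^{2k}u$ is a smooth function of $u>0$ and of its derivatives of order less than $2k$. It is semilinear and parabolic, so it has a local smooth positive solution for each smooth positive initial value. Along such a solution,
$$
\frac{d}{dt}\int_\T u\ln u\,dx=-\int_\T uf_1R\,dx=-\int_\T uS_h\,dx.
$$
By Lemma \ref{l62}, the entropy is non-increasing along all solutions if and only if $h\in\mathcal N$. This proves (C6). \qed

\end{document}
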